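# Fifth Order Equations of Painlevé Type with Five Branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the simplified equations of the fifth order polynomial equations which have five branches of simple poles and no other movable singularities. Each of them either reduces by a Riccati substitution to one of four known fourth order equations, or is one of exactly four equations with rational solutions.

## 1 Introduction

The classification of differential equations without movable critical points goes back to the second order work of Painlevé and Gambier. In the polynomial class, the third order was treated by Chazy [1], Bureau [2] and Cosgrove [3]. Cosgrove [4, 5] also completed the fourth order, and the fifth order with double poles. Sobolevsky [6] classified the quadratic equations of any order whose movable singularities are poles.

For simple poles, the simplified equation of order five is
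$$
\begin{aligned}
y^{(5)}={}&a_1yy^{(4)}+a_2y'y'''+a_3y''^2+a_4y^2y'''+a_5yy'y''\\
&+a_6y'^3+a_7y^3y''+a_8y^2y'^2+a_9y^4y'+a_{10}y^6 .
\end{aligned}\tag{1.1}
$$
Its terms have weight six if $y^{(k)}$ has weight $k+1$. A *complete* equation is obtained by adding terms of lower weight with coefficients analytic in a disc. We say that it is of *Painlevé type* if all its solutions are meromorphic in that disc.

Muğan and Jrad [7] found equations of this form with one to four branches, all with $a_{10}=0$. In the generic case $a_{10}\ne0$ there are five branches. That case led them to the Diophantine equation $\sum_{j=1}^5 1/p_j=1/120$ for the products of the resonances, which they left unsolved. To our knowledge the case has remained open.

To state the result, put $y=\tau'/\tau$ and $Y_k=\tau^{(k)}/\tau$, so that $Y_1=y$ and $Y_{k+1}=Y_k'+yY_k$.

**Theorem.** *Let a complete equation with $a_{10}\neq0$ be of Painlevé type. Up to multiplication of $y$ by a constant, its simplified equation is one of*
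$$Y_6=0,\tag{A}$$
$$Y_6-Y_1Y_5+Y_2Y_4-\tfrac12Y_3^2=0,\tag{B}$$
$$Y_6-3Y_1Y_5+5Y_2Y_4-\tfrac{35}{12}Y_3^2=0,\tag{C}$$
$$Y_6-3Y_1Y_5-\tfrac53Y_2Y_4+\tfrac56Y_3^2+6Y_1^2Y_4+\tfrac23Y_1Y_2Y_3-\tfrac{16}9Y_2^3-6Y_1^3Y_3+4Y_1^2Y_2^2=0,\tag{D}$$
*or it is obtained by the substitution*
$$y'+y^2=\tfrac14(m^2-1)\,U\tag{R}$$
*from one of the following equations of Cosgrove. Here $m\geq2$ is an integer such that $1+\nu(m^2-1)$ is a square.*

| | Equation | $\nu$ |
|---|---|---|
| F-III | $U^{(4)}=15UU''+\frac{45}4U'^2-15U^3$ | 8 |
| F-IV | $U^{(4)}=30UU''-60U^3$ | 2 |
| F-V | $U^{(4)}=20UU''+10U'^2-40U^3$ | 3 |
| F-VI | $U^{(4)}=18UU''+9U'^2-24U^3$ | 5 |

*Conversely, all solutions of* (A)–(D) *are rational. There are six equations* (R) *with $m\le10$, and all six are of Painlevé type.*

Equations (A) and (B) are the analogues of the linearizable cases of Chazy's class XII. We have not found (C), (D), or (R) for F-III with $m=4$, in the literature.

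The proof avoids the Diophantine equation. It has three steps.

**I.** Derive sum rules for the resonances in which every term is nonnegative.

**II.** Deduce from them that some principal branch has its resonances in a short list.

**III.** For each entry of the list, combine the compatibility conditions of that branch with the integrality of the resonances of the other branches.

We do not decide which equations (R) with $m\geq11$ are of Painlevé type; Section 4 gives an explicit criterion for each $m$. We do not classify the nondominant terms, and equations with a natural barrier are not considered.

## 2 Fifth order equations: resonances

Write (1.1) as $E=0$, where $E=y^{(5)}-\cdots$, and put $\ell=-a_{10}\neq 0$. The substitution $y=N/z$ gives $E=H(N)z^{-6}$ with $H=\ell N^6+\dots-120N$. The linearization of $E$ at $N/z$ maps $z^{r-1}$ to $R(r,N)z^{r-6}$. The polynomial $R$ has total degree five and is monic in $r$, and
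$$R(0,N)=H'(N),\qquad R(r,0)=(r-1)(r-2)\cdots(r-5).$$
By a *root* we mean a nonzero root of $H$. It defines a branch with resonances $-1,r_1,\dots,r_4$, where
$$\sum r_i=16+a_1N,\qquad \prod r_i=H'(N).\tag{2.1}$$
The branch is *principal* if all $r_i$ are positive. In Sections 2 and 3 the complete equation is assumed to be of Painlevé type.

**Lemma 1.**

(a) *There are five simple roots, and the resonances of each branch are distinct nonzero integers.*

(b) *All compatibility conditions of a principal branch of* (1.1) *are satisfied.*

(c) *Every root is a limit of finite sums of principal roots.*

The argument for (a) is Guillot's [8]. Part (c) refines Sobolevsky's theorem that a principal branch exists [6].

*Proof.* The functions $\varepsilon y(z_0+\varepsilon z)$ satisfy an equation $E_\varepsilon=0$ with $E_0=E$. Letting $\varepsilon\to0$ shows that the solutions of (1.1) are single valued.

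In the variables $zy$ and $\log z$, equation (1.1) is an autonomous system in $\mathbb C^5$ with flow $\phi$. A root gives an isolated equilibrium, whose linear part $J$ is a companion matrix with the resonances as eigenvalues. Near the equilibrium $\phi_{2\pi i}$ is the identity. Hence $e^{2\pi iJ}=1$, and the map $\frac1{2\pi}\int_0^{2\pi}e^{-i\theta J}\phi_{i\theta}\,d\theta$ linearizes the flow.

The eigenvalues are therefore integers. They are distinct because $J$ is a diagonalizable companion matrix, and nonzero because the equilibrium is isolated. The eigenvectors with positive eigenvalues give Laurent solutions with a free coefficient at each positive resonance. This proves (a) and (b).

Every pole of a solution of $E_\varepsilon=0$ is simple, since otherwise $y^6$ would be the only most singular term. Solutions with a nonprincipal pole depend on at most four parameters, so their initial values form a set of measure zero. Thus $N/z$ is a limit, on $|z|=1$, of solutions of $E_\varepsilon=0$ having only principal poles. The residue theorem gives (c). ∎

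For each branch put
$$A=\prod_{i=1}^4\Big(1-\frac1{r_i}\Big),\qquad B=\prod_{i=1}^4\Big(1+\frac2{r_i}\Big).$$
Since $r_i\ne0,-1$, both numbers are nonnegative.

**Lemma 2.** *The sums over the five branches satisfy*
$$\sum A_j=3,\qquad \sum\frac{A_j}{N_j}=-\frac{a_1}{10},\qquad \sum B_j=15.\tag{2.2}$$

*Proof.* With $N_0=0$, partial fractions give
$$\frac{R(r,N)}{H(N)}=\sum_{j=0}^5\frac{\Phi_j(r)}{N-N_j},\qquad \Phi_j(r)=\frac{R(r,N_j)}{R(0,N_j)}.$$
Letting $N\to\infty$ gives $\sum\Phi_j(r)=6$. We have $\Phi_0(1)=0$ and $\Phi_0(-2)=21$, while $\Phi_j(1)=2A_j$ and $\Phi_j(-2)=-B_j$ for $j\geq1$. This gives the first and third identities. For the second, put $r=1$, let $N\to0$, and use $R(1,N)=-24a_1N+O(N^2)$. ∎

**Lemma 3.** *Let the root $1$ be principal, with resonances that include $2,\dots,k$ but not $1$. Write $E$ as a polynomial in $y,u,u',\dots$, where $u=y'+y^2$. Then its degree in $y$ is at most $5-k$.*

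*Proof.* The series $y=1/z+\sum_{j\geq2}y_jz^{j-1}$ correspond bijectively and triangularly to the power series $u$, with $y_2=u(0)/3$. If $E$ has degree $i$ in $y$, its leading coefficient has weight $6-i$. At $z=0$ this coefficient gives a nontrivial condition on $y_2,\dots,y_{6-i}$. Since $y_2,\dots,y_k$ are free, $6-i>k$. ∎

## 3 Fifth order equations: necessary conditions

### Case I. $a_1=0$

By (2.2) the roots are not all positive multiples of one number. So by Lemma 1(c) there are at least two principal branches.

There are nine sets of four distinct positive integers with sum 16. For $(2,3,5,6)$, $(2,3,4,7)$ and $(1,4,5,6)$, the value of $B$ is $56/9$, $45/7$ and $42/5$ respectively. For the other six it is at least $9$. Hence there are exactly two principal branches. Both have one of these three sets, and at least one has one of the first two. Scale the root of such a branch to $1$, and call the other principal root $\rho$.

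Write $\partial=d/dz$ and $\Lambda=(\partial-y)^2-\lambda u$, with $\lambda$ a constant.

For $(2,3,5,6)$, Lemma 3 gives $E=G_0+yG_1+y^2G_2$. The equation $G_2(0)=0$ fixes $u''(0)$. The conditions at the resonances 5 and 6 say that $G_1+G_2'$ and $G_0+G_1'+\frac12G_2''$ vanish whenever $G_2$ does. Comparing weights and using $a_1=0$, we obtain
$$E=\Lambda K,\qquad K=u''+\beta u^2 .$$

For $(2,3,4,7)$ we have $E=K'-2yK+G$, where $K=u'''+\beta uu'$ and $G$ depends on $u,u',u''$. The condition at 7 says that $G'$ vanishes whenever $K$ does. Thus $G'=(1-\lambda)uK$, and $E'=\Lambda K$.

Let $n=4$ or $5$ be the weight of $K$, and put $v=N(N-1)$. In both cases $H$ is a constant multiple of $v(v-v_1)q(N)$, where
$$q(N)=(n+N)(n+N+1)-\lambda v,\qquad v_1\ne0,\quad\lambda\ne1 .$$
Let $\xi,\eta$ be the solutions $r$ of $(r-n-N)(r-n-N-1)=\lambda v$. When $v=v_1$ we have $K=0$, the linearization factorizes, and the $r_i$ are
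$$1-2N,\quad 14-2n,\quad \xi,\quad \eta.\tag{3.1}$$
So these two roots are $(1\pm m)/2$ with an integer $m\geq2$. Moreover $1+4v_1=m^2$ and $1+4\lambda v_1=(\xi-\eta)^2$ are both squares.

For every root, and for $k=2,3$,
$$\sum r_i^k=(1-2N)^k+(14-2n)^k+\xi^k+\eta^k+\epsilon_k\Big(\frac v{v_1}-1\Big),\qquad \epsilon_2=24,\quad \epsilon_3=180.\tag{3.2}$$
Indeed, after $(-1)^k$ is added, both sides are values of polynomials in $N$ of degree at most three. These polynomials agree at $N=0,1,(1\pm m)/2$.

**I.a: $q(\rho)=0$.** Put $X=1-2\rho$, so that $\{\xi,\eta\}=\{0,2n+2-X\}$. The sum $\sum(2r_i^3-15r_i^2)$ is $-286$ for $(2,3,4,7)$ and $-358$ for the other two sets. By (3.2), $X(2n+2-X)$ is therefore $25$ or $113/5$ if $n=4$, and $35$ or $257/7$ if $n=5$.

Equation (3.2) with $k=2$ shows that $v=(X^2-1)/4$ is rational, so $X$ is rational. If $n=4$ this forces $\rho=-2$ and $\lambda=1$, which is excluded. If $n=5$ it forces $\rho=-2$ or $-3$, with $(v_1,\lambda)=(12,2)$ or $(24,\frac12)$. Then one of the two squares above equals $97$, a contradiction.

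**I.b: $\rho=(1-m)/2$.** By Lemma 1(c) all roots are rational. Match (3.1) with the three sets and use $\lambda=((\xi-\eta)^2-1)/(m^2-1)$. Apart from $\lambda=1$, this gives

- for $n=4$: $\lambda=\frac13$, or $\lambda=0$ with $m=5$;
- for $n=5$: $\lambda=5,3,\frac37$, or $\lambda=0$ with $m=7$.

If $\lambda\ne0$, the roots of $q$ are irrational. If $\lambda=0$, then $-n$ is a root. By (2.1) and (3.2), its $r_i$ are the zeros of $(r-1)[r(r-2)(r-13)+\delta]$, with $\delta=280$ for $n=4$ and $\delta=180$ for $n=5$. They are not all integers.

Thus Case I does not occur.

From now on $a_1\neq0$. By (2.1) each $a_1N_j$ is an integer. By (2.2) and Lemma 1(c), some principal root has $a_1N<0$. Scale this root to $1$ and put $\iota=-a_1\geq1$. All roots then lie in $\iota^{-1}\mathbb Z$. Interpolation shows that $R$ has rational coefficients, and hence so has $E$.

The resonances of the root $1$ have sum $16-\iota\le15$. So they are $(2,3,4,5)$, $(2,3,4,6)$, or one of
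$$
\begin{gathered}
(1,2,3,x),\ 4\le x\le9;\qquad (1,2,4,x),\ 5\le x\le8;\qquad (1,2,5,x),\ x=6,7;\\
(1,3,4,x),\ 5\le x\le7;\qquad (1,3,5,6).
\end{gathered}\tag{3.3}
$$

### Case II. The resonances are $(2,3,4,5)$ or $(2,3,4,6)$

For $(2,3,4,6)$, Lemma 3 gives $E=G_0+yG_1$, and the condition at 6 gives $G_0=-G_1'$. Since $G_1$ is a combination of $u'''$ and $uu'$, we get $\ell=0$, which is excluded.

For $(2,3,4,5)$, Lemma 3 shows that (1.1) is
$$u^{(4)}=\alpha uu''+\beta u'^2+a_{10}u^3 .$$
Its solutions are single valued. Cosgrove [4] proved that such an equation with a nonzero cubic term becomes F-III, F-IV, F-V or F-VI under a scaling $u=vU$. The poles of $U$ have leading coefficient $1$ or $\nu$. The roots with $N(N-1)=v$ or $\nu v$ have the resonance $1-2N$. Hence $1+4v$ and $1+4\nu v$ are squares of nonzero integers. This is (R).

### Case III. The resonances are in the list (3.3)

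Since $\tau=z$ is a solution and $1$ is a resonance,
$$E=Y_6+aY_1Y_5+bY_2Y_4+cY_3^2+dY_1^2Y_4+eY_1Y_2Y_3+fY_2^3+gY_1^3Y_3+hY_1^2Y_2^2 .$$
Here $\iota=6+a$, and $\ell$ is the sum of the coefficients.

Write $(N)_k=N(N-1)\cdots(N-k+1)$. Then $H$ is the value of $E$ at $Y_k=(N)_k$. With derivatives taken at the same point,
$$rR(r,N)=\sum_k\frac{\partial E}{\partial Y_k}\big[(N+r)_k-(N)_k\big].\tag{3.4}$$
In particular
$$R(r,1)=(r^2-1)\big[(r-2)(r-3)(r-4)+a(r-2)(r-3)+d(r-2)+g\big],$$
so the resonances of the root $1$ determine $a,d,g$.

We use two tests. First, the product of the roots is $120/\ell$, so
$$120\,\iota^4/\ell\in\mathbb Z.\tag{3.5}$$
Second, four distinct integers with a given sum have the least sum of squares when they are consecutive (compare [6]). By (3.4), every root therefore satisfies
$$\sum r_i^2=54+(2b-30-10a)N+(a^2+2a+6-2b-2d)N^2\geq\tfrac14(16-\iota N)^2+5.\tag{3.6}$$

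The compatibility conditions are obtained by substituting
$$\tau=z+\frac{tz^2}2+\frac{sz^3}6+\sum_{k\geq4}\frac{T_kz^k}{k!}$$
into $\tau^4E$. The coefficient of $z^{r+1}$ in $\tau$ is free at a resonance $r$. The first three equations are
$$
\begin{gathered}
gs+ht^2=0,\qquad (d+g)T_4+(e+3g+2h)ts+(f+2h)t^3=0,\\
(2a+2d+g)T_5+(2b+5d+2e+6g+2h)tT_4+(2c+2e+3g+2h)s^2\\
{}+(3e+6f+6g+10h)t^2s+(f+2h)t^4=0 .
\end{gathered}
$$
Once the determined coefficients are eliminated, each compatibility condition is a polynomial identity in the free ones. Below, $[\mu]$ denotes the equation given by the coefficient of the monomial $\mu$.

#### III.a: The resonances are $(1,3,4,p+2)$, $p=3,4,5$

Here $a=-p$, $d=2p$, $g=-2p$. Put $h=2p\kappa$.

**III.a.i: $\kappa=0$.** The conditions at 3 and 4 give $f=0$ and $e=p-b$. With $W=Y_3$ and $\beta=b+3$,
$$E=W'''+(3-p)Y_1W''+\beta Y_2W'+\ell W^2 .$$

- If $p=3$, then $[tT_5]$ gives $\beta=0$. A root other than $1,2$ then has among its resonances the solutions of $(r-3)(r-4)(r-5)=-120$. Two of these are not real.
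- If $p=4$, then $[T_4^2]$ gives $\ell=0$.
- If $p=5$, then $[T_4T_5]$ gives $\beta=-4\ell$, and $[tT_4^2]$ gives $2\ell(\beta-4)=\beta$. Thus $\ell=-\frac12$, and $H$ has the factor $N^2+3N+20$, whose roots are not real.

**III.a.ii: $\kappa\ne0$.** The conditions at 3 and 4 leave one further parameter $\gamma$:
$$
\begin{gathered}
b=-2p(1-\kappa)-\gamma\kappa,\qquad c=-(p+\gamma)(1-2\kappa),\qquad e=p(3-4\kappa)+\gamma\kappa,\\
f=-p\kappa-\gamma\kappa^2,\qquad \ell=1-p(1-\kappa)-\gamma(1-\kappa)^2,\\
\frac{H}{(N)_2}=(N-2)_4-N\big[N-2-\kappa(N-1)\big]\big[p(N-4)(N-5)+\gamma(N-1)(N-2-\kappa N)\big].
\end{gathered}
$$

For $p=3$, $[tT_5]$ gives $\gamma\kappa=4\kappa-3$, and $[t^2T_4]$ then gives $(2\kappa-1)(3\kappa-2)=0$. If $\kappa=\frac12$, then $\ell=0$. If $\kappa=\frac23$, the equation is (D).

For $p=4$, $[T_4^2]$ and $[t^2T_5]$ are
$$(2\kappa-1)(\gamma+3)=0,\qquad \gamma^2\kappa^2+9\gamma\kappa(1-\kappa)+48\kappa^2-74\kappa+30=0 .$$
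For $p=5$, $[T_4T_5]$ and $[tT_4^2]$ are
$$\kappa(7\gamma+40)=4\gamma+23,\qquad (2\kappa-1)\big[\kappa(2\gamma-15)(\gamma+4)+22\gamma+95\big]=0 .$$
Each of these two systems has four solutions, and all eight are excluded.

| $p$ | $(\kappa,\gamma)$ | Obstruction |
|---|---|---|
| 4 | $(\frac12,-4)$, $(\frac23,-3)$ | $\ell=0$ |
| 4 | $(\frac12,-5)$ | $H$ has the factor $N^2+7N+40$ |
| 4 | $(\frac{15}{28},-3)$ | $\ell=-\frac{165}{784}$ violates (3.5) |
| 5 | $(\frac12,-6)$ | $\ell=0$ |
| 5 | $(\frac{21}{37},-11)$ | $\ell=\frac{1225}{1369}$ violates (3.5) |
| 5 | $(\frac35,-5)$ | a root lies strictly between $-3$ and $-2$, while $\iota=1$ |
| 5 | $(\frac23,-\frac{11}2)$ | the root $-6$ violates (3.6) |

#### III.b: There is only one principal branch

By Lemma 1(c) the roots are integers $1=N_1<\dots<N_5=L$. Hence $\tau$ is holomorphic for every solution of the complete equation, and its zeros have order at most $L$.

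*We first show that every solution of* (1.1) *comes from a polynomial $\tau$ of degree at most $L$.*

This is true when $\tau$ is entire. For transcendental $\tau$, Wiman–Valiron theory [9] gives points at which $Y_k\sim(n/z)^k$, where $n$ is the central index. At those points $E\sim\ell(n/z)^6\neq0$. For polynomial $\tau$, the degree is a zero of $H$.

Now let $\tau$ belong to the complete equation and have Taylor coefficients $\tau_j$ at $z$. Let $\sigma(z)$ be the supremum of the $\delta$ for which
$$\sup_{j>L}|\tau_j|\delta^j\le\max_{j\le L}|\tau_j|\delta^j .$$
For each solution, $\sigma$ is locally bounded below by a positive number. We claim that on a compact subdisc this bound is uniform over all solutions.

Suppose instead that $\sigma(z_i)\to0$ along a sequence of solutions, and fix $Q_i=\sigma(z_i)^{-1/2}$. As long as some point within distance $Q_i\sigma(z_i)$ of $z_i$ has $\sigma<\sigma(z_i)/2$, replace $z_i$ by that point. The process stops, and the total displacement is at most $2/Q_i$.

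Rescale so that $z_i=0$, $\sigma(0)=1$ and $\max_{j\le L}|\tau_j(0)|=1$. Then $\sigma\geq\frac12$ on $|z|\le Q_i$. By Cauchy's estimates, the maximum of $|\tau|$ on a disc of radius $\frac14$ centred there is at most a fixed multiple of its maximum on the concentric disc of radius $\frac1{16}$. Hence the rescaled functions are locally bounded. A subsequence converges to an entire solution $\tau\not\equiv0$ of (1.1), which is a polynomial of degree at most $L$. This contradicts $\sigma(0)=1$, and the claim follows.

For the solutions of $E_\varepsilon=0$ with fixed initial values, the claim gives $\sigma(0)\to\infty$ as $\varepsilon\to0$. Their Taylor coefficients of index greater than $L$ therefore tend to zero. This proves the assertion.

*We next locate the roots*, by a fixed point argument of the kind used by Tolman [10].

The polynomial solutions form a projective variety $\mathcal M\subset\mathbb P^L$. It is smooth of dimension five, because the initial values identify each set $\{\tau(z_0)\ne0\}$ with $\mathbb C^5$. The action $\tau(z)\mapsto\tau(\omega z)$ has six fixed points $z^{N_j}$, $0\le j\le5$. The weights at $z^{N_j}$ are the zeros of $R(r,N_j)$. We use two known facts about such an action.

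- The sets of points tending to the fixed points as $\omega\to\infty$ are cells, and their closures form a basis of $H_*(\mathcal M,\mathbb Z)$. The same holds for $\omega\to0$ [11].
- Counted over all fixed points, each weight occurs as often as its negative [12].

Let $\mathcal M_j=\{\deg\tau\le N_j\}$. Since $\mathcal M_{j-1}$ is a hyperplane section of $\mathcal M_j$, we have $\dim\mathcal M_j=j$. So $z^{N_j}$ has exactly $j$ negative weights.

The weight $-1$ occurs five times. Hence $1$ occurs at every fixed point except $z^L$. By (2.2), $A_5=3$, which forces the weights at $z^L$ to be $-1,\dots,-5$. Thus $\iota L=30$. The sum of all weights is zero, so $\sum N_j=3L$.

The closure of the set of points tending to $z^{N_4}$ as $\omega\to0$ is a curve of weight $1$ and degree $L-N_4$. It generates $H_2(\mathcal M,\mathbb Z)$, and so does the line $\mathcal M_1$. Hence $N_4=L-1$. The roots are therefore $1,k,L-k,L-1,L$ with $2\le k<L/2$, and
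$$H'(1)=120\,\frac{L-2}L\Big(1-\frac{L-1}{k(L-k)}\Big).$$
This number is the product of the resonances of the root $1$. Since $L\geq5$ divides $30$, there are five possibilities.

- $L=5$ or $L=6$. Then $k=2$, and the resonances are $(1,2,3,4)$ or $(1,2,3,5)$.
- $L=10$. Integrality gives $k=2$ or $k=4$, with resonances $(1,2,3,7)$ or $(1,3,4,5)$.
- $L=15$ or $L=30$. Integrality gives $k=2$, or $L=15$ and $k=7$. If $k=2$, then $H'(2)=-120(L-3)(L-4)/(L(L-1))$ is not an integer. If $k=7$, the product is $78$, which does not occur in (3.3).

The set $(1,3,4,5)$ gives (D) by III.a. For $(1,2,3,x)$, the conditions at 2 and 3 give $d=e=f=g=h=0$. The roots then determine $b$ and $c$, and we obtain (A), (B) and (C).

#### III.c: There is a second principal branch

Every set in (3.3) has $B\geq28/3$, and every principal branch with a positive root has $B\geq20/3$. By (2.2) the second principal root is therefore negative, say $-M$. Equation (D) has no negative root, so III.a disposes of the sets $(1,3,4,x)$. We exclude the remaining sets.

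For $(1,2,3,x)$ and $(1,2,4,x)$ we have $B\geq45/4$, so the second branch has $B\le15/4$. By convexity of $\log(1+2/r)$, it also has $B\geq(1+8/(16+\iota M))^4$. Hence $\iota M\geq5$. The values $\iota=5,6$ are impossible, since they give $B\geq14$ for the first branch, while $B>1$ for the second. So in the next two subcases $\iota\le4$ and $M>1$.

**III.c.i: $(1,2,3,x)$.** Here $d=e=f=g=h=0$. Putting $N=-M$ and $r=M$ in (3.4) gives
$$\prod(r_i-M)=(M+2)(M+3)(M+4)(M+5).$$
An even number of the $r_i$ are less than $M$. This number is not four, since the product exceeds $M^4$.

If it is zero, the arithmetic–geometric mean inequality gives $\sum r_i>8M+12$. If it is two, the other two factors have product greater than $(M+7)^2$, so $\sum r_i>4M+17$. Both inequalities contradict $\sum r_i=16+\iota M$.

**III.c.ii: $(1,2,4,x)$.** Here $g=h=0$ and $d=-a=x-3$, so $2\le d\le5$. The condition at 4 is
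$$c+e=0,\qquad f(b+2d+e)=0,\qquad e(b+2d+e)=d(e+3f).$$
There are three possibilities.

*1. $c=e=f=0$.* With $W=Y_4$ and $k=d-2$, we have $E=W''-kY_1W'+\ell Y_2W$. The equation $[t^{k+1}T_5]$ gives $\ell=kj-j(j-1)/2$ for some integer $0\le j\le k$. Since $\ell\ne0$, we have $1\le k\le\ell\le2k$. Two of the roots satisfy $\ell N(N-1)+4kN+20=0$, and its discriminant is negative.

*2. $f=0$, $c=-e\neq0$, $b=-d-e$.* Then
$$H=(N)_3(N-5)\big[(N-3)(N-4)-dN(N-3)-eN(N-1)\big].$$
The equation $H(-M)=0$ gives
$$e=1-d+\frac{12+(6-2d)M}{M^2+M},$$
so $-d<e<8-d$. By (3.4), the $r_i$ of the root $2$ are $-2$, $3$ and the two numbers $j+1$ with $j(j-1-2d)=2e$. Lemma 1(a) excludes $j=-1,-2,-3$. Every other integer $j\le d$ gives $e=0$, $e\le-d$ or $e\geq4d+10$, a contradiction.

*3. $f\ne0$, $c=-e=3f$, $b=3f-2d$.* Then $3$ is a root, and one of its $r_i$ is $-2$. By (3.4), for the other three the numbers $r_i+2$ have sum $S=6+3d$ and product $-2S$. So one of them is negative, and the other two are at least $3$ and have sum greater than $S$. The product of these two is at least $3(S-2)>2S$, a contradiction.

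In the remaining subcases we apply (3.6) to the negative root. It gives
$$2b<a^2+2a+6-2d-\iota^2/4.\tag{3.7}$$

**III.c.iii: $(1,2,5,x)$.** Here $g=h=0$, $a=2-x$, $d=2x-6$. Put
$$
\begin{gathered}
k_1=3a+2b+4d+e,\qquad k_2=2b+4c+2d+3e,\\
\Delta=(a+d)(b+2d+2e+3f)-k_1(b+2d+e).
\end{gathered}
$$
The equations $[t^5]$, $[t^3s]$ and $[ts^2]$ are
$$
\begin{gathered}
f\Delta=0,\qquad e\Delta+(a+d)k_2f+dk_1(e+3f)=0,\\
(a+d)k_2e=d\big[(a+d)(c+3e+6f)-k_1(c+e)\big].
\end{gathered}\tag{3.8}
$$

*Let $x=6$.* Then $b<\frac12$ by (3.7), and $[tT_6]$ gives $e=-3b-6$. The last equation of (3.8) becomes
$$c(5b+4)=(b+2)(10b+6)-12f.$$
If $f\ne0$, then $3f=b^2-4b+18$. Elimination of $c$ gives $(b-4)(b-6)(7b-10)(8b-9)=0$, contrary to $b<\frac12$.

If $f=0$, then $b(b-1)(b+2)=0$. For $b=0$ we get $\ell=0$. For $b=-2$ we get $c=e=0$, and the root $-4$ violates (3.6).

*Let $x=7$.* Then $b<\frac{19}8$, and $[sT_6]$ and $[t^2T_6]$ give
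$$8c=-24-12b-5e,\qquad 3f=-(3b+e+3)(4b+e+8).$$
The equation $\Delta=0$ now reads $(2e+6b+15)^2+2b^2-26b+71=0$, which is impossible for $b<\frac{19}8$. So $f=0$, and (3.8) becomes
$$e(b+e+11)(2b+e+8)=0,\qquad 3e^2-12be-16b^2-12e-144b-224=0 .$$
The first equation, together with $f=0$ and the bound on $b$, leaves $(b,e)=(-1,0),(-2,0),(1,-12),(0,-8)$. Only $(-2,0)$ satisfies the second. It gives the root $-\frac52$, which is not allowed when $\iota=1$.

**III.c.iv: $(1,3,5,6)$.** Here $a=-5$, $d=12$, $g=-12$, and $b<-\frac{13}8$ by (3.7). Put $h=12\kappa$. The equations $[t^3]$, $[tT_6]$ and $[T_4^2]$ give
$$f=\kappa(12-e-24\kappa),\qquad e=-3-3b-6\kappa,\qquad c=b+3 .$$
Then $[t^2T_4]$ is
$$b^2-8b\kappa+30\kappa^2+7b-39\kappa+12=0,$$
and modulo this equation $[t^5]$ is
$$\kappa(2\kappa-1)(6\kappa b-111\kappa^2+131\kappa-30)=0 .$$
If the last factor vanishes, elimination of $b$ gives
$$(3\kappa-2)(2691\kappa^3-4718\kappa^2+2625\kappa-450)=0 .$$
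Modulo 7 the cubic factor is $3\kappa^3-2$, which has no zero, so the cubic has no rational root.

We are left with $(\kappa,b)=(0,-4),(\frac23,-2),(0,-3),(\frac12,-3)$. The first two give $\ell=0$. For the last two, $-5$ is a root which violates (3.6).

This completes the proof of the first part of the theorem.

## 4 Fifth order equations: solutions

**Equations (A) and (B).** Equation (A) is $\tau^{(6)}=0$. Multiplying (B) by $\tau^2$ and differentiating gives $\tau\tau^{(7)}=0$. In both cases $\tau$ is a polynomial.

**Equations (C) and (D).** In the form (1.1) these are
$$
\begin{aligned}
&12y^{(5)}+36yy^{(4)}+240y'y'''+85y''^2+60y^2y'''+390yy'y''\\
&\qquad+360y'^3+50y^3y''+225y^2y'^2+30y^4y'+y^6=0,\\[4pt]
&18y^{(5)}+54yy^{(4)}+240y'y'''+195y''^2+78y^2y'''+522yy'y''\\
&\qquad+148y'^3+66y^3y''+201y^2y'^2+30y^4y'+y^6=0 .
\end{aligned}
$$
Their roots and resonances are as follows.

| Root of (C) | $r_i$ | Root of (D) | $r_i$ |
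|---|---|---|---|
| 1 | $1,2,3,7$ | 1 | $1,3,4,5$ |
| 2 | $-2,1,4,7$ | 4 | $-4,1,2,5$ |
| 8 | $-7,-4,1,2$ | 6 | $-5,-2,1,4$ |
| 9 | $-7,-3,-2,1$ | 9 | $-5,-4,-3,1$ |
| 10 | $-5,-4,-3,-2$ | 10 | $-5,-4,-3,-2$ |

We realize both as linear flows on Fano fivefolds from Mukai's list [13]. This parallels the description of Chazy's class XII by actions of $SL_2$ [14].

Let $X$ and $Z$ be the raising and lowering elements of a principal $\mathfrak{sl}_2$ in a simple Lie algebra. Let $V$ be an irreducible module, graded by the depth below its highest vector $v_0$, and let $\pi$ be the coordinate along $v_0$. Write $V_k$ for the irreducible $\mathfrak{sl}_2$-module of dimension $k+1$.

Let $\mathcal M\subset\mathbb P(V)$ be invariant under $SL_2$, and suppose that

1. $\mathcal M\cap\{\pi\ne0\}$ is an affine space with homogeneous coordinates of depths $1,\dots,5$;
2. $X^k$ maps the tangent vector of depth $k$ at $v_0$ to a nonzero multiple of $v_0$.

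Then the functions $\pi(X^kv)/\pi(v)$, $1\le k\le5$, are coordinates on this affine space, and the function with $k=6$ is a polynomial of weight six in them. Hence the polynomials $\tau(z)=\pi(e^{zX}v)$, $v\in\mathcal M$, give all solutions of an equation of the form (1.1). A point $v\in\mathcal M$ of depth $N>0$ with $X^Nv\ne0$ gives the root $N$.

For (D), take $V=\mathfrak g_2=V_{10}\oplus V_2$, and let $\mathcal M$ be the orbit of the highest root vector; its fixed point data are also studied in [15]. Its big cell satisfies condition 1. The tangent space at $v_0$ is spanned by four root vectors and the highest coroot. The summand $V_2$ is the principal $\mathfrak{sl}_2$, which contains neither a root vector nor that coroot. This gives condition 2, and shows that the long root vectors other than $v_0$ give the roots $1,4,6,9,10$.

For (C), take the half-spin module $V=\Lambda^0\oplus\Lambda^2\oplus\Lambda^4$ of $\mathfrak{so}_{10}$, where $\Lambda^k=\Lambda^k\mathbb C^5$. The depths in $\Lambda^2$ are $1,2,3,3,4,4,5,5,6,7$, and those in $\Lambda^4$ are $6,\dots,10$. So $V=V_{10}\oplus V_4$.

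Let $\mathcal M$ be the set of pure spinors in $\mathbb P(V_{10})$. The pure spinors with $\pi=1$ are $1+\omega+\frac12\omega\wedge\omega$, with $\omega\in\Lambda^2$. In a suitable weight basis $Z$ has nonnegative entries, and all coordinates of depth $k$ of $Z^kv_0$ are positive. Membership of $V_{10}$ therefore makes the component of $\omega$ of depth $k\le5$ a multiple of $Z^kv_0$. It also determines the components of depths 6 and 7 as polynomials in the lower ones. Thus conditions 1 and 2 hold. The weight vectors of depths $1,2,8,9,10$ lie in $\mathcal M$ and give five roots.

Each construction yields an equation of Painlevé type with five positive roots. Every equation (R) has roots of both signs. By Section 3, the two equations are (D) and (C).

**Equations (R).** The solutions $U$ of the four fourth order equations are meromorphic [4], and $y=\psi'/\psi$ with
$$\psi''=\tfrac14(m^2-1)U\psi .$$
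At the two kinds of poles of $U$, the exponents of this linear equation differ by $m$ and by $m'=\sqrt{1+\nu(m^2-1)}$. So (R) is of Painlevé type if and only if the Frobenius series contain no logarithm at either kind of pole. The two obstructions are polynomials of weights $m$ and $m'$ in the free Laurent coefficients of $U$.

| | Free weights, $U\sim z^{-2}$ | Free weights, $U\sim\nu z^{-2}$ | $(m,m')$ with $m\le10$ |
|---|---|---|---|
| F-III | 3, 5, 7 | 10, 12 | (2, 5), (4, 11) |
| F-IV | 2, 3, 10 | 5, 12 | (5, 7) |
| F-V | 2, 5, 8 | 8, 10 | (3, 5) |
| F-VI | 3, 4, 8 | 8, 12 | (2, 4), (5, 11) |

With one exception there is no monomial of the required weight, so the obstruction vanishes. The exception is $m=5$ for F-IV. There the series $U=z^{-2}+\sum U_jz^{j-2}$ has $U_5=2U_2U_3$, and the obstruction $6U_5-12U_2U_3$ vanishes as well. This completes the proof of the theorem.

Five of these six equations correspond to the known Miura and Fordy–Gibbons transformations [16]. The remaining one is
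$$u^{(4)}=4uu''+3u'^2-\tfrac{16}{15}u^3,\qquad u=y'+y^2 .$$

Every simplified equation in the theorem is thus solved either by rational functions or by a Riccati equation over a known fourth order equation. To finish the list one would have to evaluate the Frobenius obstruction for $m\geq11$. The first undecided cases are F-III and F-V with $m=11$.
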